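\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pv}{\mathbb{P}}
\newcommand{\Ev}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\mathrm{d}_G(v_r,v_b)}
\newcommand{\clip}[1]{\langle #1\rangle}

\begin{document}

\title[Distances in truncated scale-free graphs]{Distances in truncated scale-free graphs:\\ a short proof}
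\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of van der Hofstad and Komj\'athy for the distance between two uniform vertices in the configuration model whose degrees follow a power law with exponent $\tau\in(2,3)$, truncated at $n^{\beta_n}$. The sizes of the balls around a vertex are the iterates of one non-decreasing function, and this function is close to a random walk with i.i.d.\ steps. Two elementary estimates on the walk and a birthday argument then determine the distance. No paths are counted.

The proof covers the whole range of $\beta_n$ in the original theorem. It also shows that the original statement needs two corrections. When $\beta_n\to0$, the term $1/((3-\tau)\beta_n)$ has to be read as $\log n/\log\nu_n$, where $\nu_n$ is the mean forward degree. Further, the exact formula needs the branching process limit to be atomless also when $\beta_n$ stays away from $1/(\tau-1)$. We give a counterexample for each point.
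\end{abstract}

\maketitle

\section{Introduction and results}

Distances in a sparse random network are governed by the tail of its degree distribution. In the configuration model with finite-variance degrees, two typical vertices are at distance about $\log n/\log\nu$, where $\nu$ is the mean forward degree \cite{HHM05,NSW01}. For a power law with exponent $\tau\in(2,3)$ the variance is infinite, and the distance drops to about $2\log\log n/|\log(\tau-2)|$ \cite{HHZ07,RN04}. Observed power laws often stop at some cutoff, and then both mechanisms contribute. This was predicted by Dorogovtsev, Mendes and Samukhin \cite{DMS03}, and is the subject of the main theorem of van der Hofstad and Komj\'athy \cite{HK}.

The aim of this paper is to prove that theorem in a simpler way. Informally, the result is as follows.

\begin{theorem*}
Let the degrees follow a power law with exponent $\tau\in(2,3)$ up to the value $n^{\beta_n}$, where $\beta_n(\log n)^\gamma\to\infty$ for some $\gamma\in(0,1)$. Let $\nu_n=n^{(3-\tau+o(1))\beta_n}$ be the mean forward degree. Then, for two uniform vertices $v_r,v_b$,
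\begin{equation}\label{eq:tight}
\dist-\frac{2\log\log(n^{\beta_n})}{|\log(\tau-2)|}-\frac{\log n}{\log\nu_n}
\end{equation}
is tight. The fluctuations are an explicit function of the growth rates of the two neighborhoods.
\end{theorem*}

The precise version is Theorem \ref{thm:main}. The statement in \cite{HK} is false as printed in two regimes, which we exhibit in Section \ref{s:examples}. We therefore prove a corrected statement, valid under the hypotheses of \cite{HK}, and deduce the printed one from it under two provisos, neither of which can be dropped.

\emph{Earlier proofs.} The fluctuations for untruncated i.i.d.\ degrees were found by van der Hofstad, Hooghiemstra and Znamenski \cite{HHZ07}, through a long coupling argument. The proof in \cite{HK} is the only one we know that treats truncation. After a branching process stage, it builds a path to the hubs through nested layers of vertices. It then counts paths to exclude faster routes, to keep the two neighborhoods apart, and to connect the hubs. The last step is a second moment computation adapted from the appendix of \cite{BHK15}. A shorter layer argument in \cite{BHK19} gives the upper half of tightness when the power law extends beyond $n^{1/2}$. Our proof needs neither layers nor path counts. Its probabilistic tools are the inequalities of Markov and Kolmogorov.

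\emph{Borrowed ideas.} The formula and the picture of two growth phases come from \cite{DMS03,HK}. Writing cumulative generation sizes as iterates of the breadth-first walk is the discrete Lamperti transform, which is well known for trees; see \cite{AU20,CPU13}. The coupling of the exploration to i.i.d.\ half-edges is standard; see \cite{BHH17}. The double-exponential growth of infinite-mean branching processes is due to Davies \cite{D78}, and Lemma \ref{lem:tele} is the usual telescoping argument behind it. Growing two balls until the product of their sizes exceeds $n$ goes back at least to \cite{BF82}, and is also used in \cite{HHZ07}. Our contribution is the observation that a single comparison with a random walk stays accurate through both phases, up to the moment when the balls meet.

\subsection{The model and the main result}

Give each vertex $v\in[n]$ a number $d_v$ of half-edges, with $\ell_n=\sum_vd_v$ even, and match the half-edges uniformly at random. The resulting multigraph is the configuration model, and $\mathrm d_G$ is its graph distance. The \emph{red} and \emph{blue} roots $v_r,v_b$ are independent uniform vertices.

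\subsubsection{Setting and assumptions}
Let $D_n$ be the degree of a uniform vertex. Let $D_n^\star$ be one less than the degree of the vertex that carries a uniform half-edge. Throughout, $\tau\in(2,3)$ and
\[
\alpha:=\tau-2,\qquad M:=n^{\beta_n},\qquad \nu=\nu_n:=\Ev[D_n^\star],\qquad \Delta:=\max_v d_v .
\]
We suppose that $\limsup\beta_n\le1/(\tau-1)$ and that $\beta_n(\log n)^\gamma\to\infty$ for some $\gamma\in(0,1)$. In particular,
\begin{equation}\label{eq:polylog}
\text{every positive power of $M$ eventually exceeds every power of $\log n$.}
\end{equation}

\begin{assumption}[Truncated power law]\label{as:tail}
For every $\ve>0$ there are $C<\infty$ and $\eta\in(0,1)$ such that, for all large $n$, we have $\Delta\le M^{1+\ve}$ and
\begin{equation}\label{eq:tail}
\e^{-C(\log x)^\eta}\le x^{\tau-1}\,\Pv(D_n>x)\le \e^{C(\log x)^\eta}\qquad\text{for }1\le x\le M^{1-\ve}.
\end{equation}
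\end{assumption}

\begin{assumption}[Minimal degree]\label{as:min}
All degrees are at least $2$.
\end{assumption}

\begin{assumption}[Limit laws]\label{as:lim}
$D_n$ and $D_n^\star$ converge in distribution to finite random variables $D$ and $D^\star$.
\end{assumption}

These are the assumptions of \cite{HK}, except that \cite{HK} also asks for a rate $M^{-\kappa}$, $\kappa>0$, in total variation in Assumption \ref{as:lim}. We do not need the rate.

\begin{definition}[Growth rates]\label{def:Y}
Let $Z^{(r)},Z^{(b)}$ be independent branching processes in which the root has offspring law $D$ and all other individuals have offspring law $D^\star$. Couple them to the graph in any way such that, for each fixed $k$ and $q\in\{r,b\}$, with high probability the ball of radius $k$ around $v_q$ is a tree with generation sizes $Z^{(q)}_1,\dots,Z^{(q)}_k$. Let $t_n$ be any random times that tend to infinity in probability, and put
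\[
Y_q:=\lim_{k\to\infty}\alpha^k\log Z_k^{(q)},\qquad Y_q^{(n)}:=\alpha^{t_n}\log Z^{(q)}_{t_n}.
\]
We write $Y$ for a variable with the common law of $Y_r$ and $Y_b$.
\end{definition}

Such couplings exist by the local convergence of the configuration model \cite[Chapter 4]{H24}. The coupling of \cite{HK} is one of them, and there $t_n$ is the first time at which one of the two processes reaches a small power of $M$. Almost surely the limits $Y_q$ exist and lie in $(0,\infty)$; this is Davies' theorem \cite{D78}, which we reprove in Section \ref{s:iterate}. Hence $Y_q^{(n)}/Y_q\to1$ in probability.

\subsubsection{Typical distances}
Writing $\{s\}=s-\lfloor s\rfloor$, define
\begin{equation}\label{eq:defs}
s_q:=\frac{\log\log M-\log Y_q^{(n)}}{|\log\alpha|},\qquad
\psi(s):=\lfloor s\rfloor-\frac{\alpha^{\{s\}}}{1-\alpha},\qquad
\Lambda:=\frac{\log n}{\log\nu}.
\end{equation}
The function $\psi$ is continuous and satisfies $\psi(s+1)=\psi(s)+1$. Off the integers, its derivative is bounded above and below by positive constants.

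\begin{theorem}[Typical distances]\label{thm:main}
Let Assumptions \ref{as:tail}--\ref{as:lim} hold, and put $X_n:=\Lambda+\psi(s_r)+\psi(s_b)$.
\begin{enumerate}
\item[(a)] For every $\delta>0$, with high probability $\lfloor X_n-\delta\rfloor\le\dist\le\lfloor X_n+\delta\rfloor$. In particular, \eqref{eq:tight} is tight.
\item[(b)] If $Y$ has no atoms, then with high probability $\dist=\lfloor X_n\rfloor$.
\end{enumerate}
\end{theorem}

To compare with \cite[Theorem 1.8]{HK}, put $T_q:=\lfloor s_q\rfloor-1$ and $b_n^{(q)}:=\{s_q\}$. That theorem asserts that with high probability
\begin{equation}\label{eq:HK}
\dist=T_r+T_b+\bigg\lfloor\frac{1/\beta_n-(\tau-2)^{b_n^{(r)}}-(\tau-2)^{b_n^{(b)}}}{3-\tau}\bigg\rfloor+2 .
\end{equation}
(It is written there with $\lceil x\rceil$, defined as $\lfloor x\rfloor+1$.) The right-hand side equals $\lfloor X_n-e_n\rfloor$, where
\[
e_n:=\frac{\log n}{\log\nu_n}-\frac1{(3-\tau)\beta_n}.
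\]

\begin{corollary}[The original formula]\label{cor:HK}
Let Assumptions \ref{as:tail}--\ref{as:lim} hold.
\begin{enumerate}
\item[(a)] The sequence $\dist-2\log\log(n^{\beta_n})/|\log(\tau-2)|-1/((3-\tau)\beta_n)$ is tight if and only if $e_n$ is bounded.
\item[(b)] If $e_n\to0$ and $Y$ has no atoms, then \eqref{eq:HK} holds with high probability.
\end{enumerate}
The condition $e_n\to0$ is automatic when $\liminf\beta_n>0$.
\end{corollary}

\begin{remark}[The choice of $\beta_n$]\label{rem:beta}
The assumptions are unaffected when $\beta_n$ is multiplied by $1+o(1)$. By Lemma \ref{lem:deg} below, we may therefore always choose $\beta_n$ so that $\nu_n=n^{(3-\tau)\beta_n}$. For this choice $e_n=0$, and Corollary \ref{cor:HK} gives the conclusions of \cite{HK} verbatim over the entire range of truncations. The limit law in \cite[Corollary 1.9]{HK} is a rearrangement of \eqref{eq:HK}.
\end{remark}

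\subsection{Examples}\label{s:examples}
Corollary \ref{cor:HK} has two provisos that are missing from \cite{HK}. There is no condition on $e_n$ there, and atoms are excluded only when $\beta_n\to1/(\tau-1)$. The following examples satisfy all hypotheses of \cite[Theorem 1.8]{HK}. They are verified in Section \ref{s:compare} and play no part in the proof of Theorem \ref{thm:main}.

\begin{example}[A low cutoff]\label{ex:low}
Take $\Pv(D\ge x)=(2/x)^{3/2}$ for integers $x\ge2$, and truncate at $M=\lfloor\exp((\log n)^{1/3})\rfloor$. Then $e_n\to-\infty$. Thus both \eqref{eq:HK} and the tightness statement of \cite{HK} fail.
\end{example}

\begin{example}[Atoms]\label{ex:atom}
For every $\tau\in(2,3)$ there is a law $D\ge2$ that satisfies \eqref{eq:tail} for all $x\ge1$ and for which $Y$ has an atom. For every such law there is a truncation, with $\beta_n$ bounded away from $0$ and from $1/(\tau-1)$, for which \eqref{eq:HK} does not hold with high probability.
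\end{example}

\subsection{Discussion and open questions}
Connecting the two neighborhoods takes about $1/\beta_n$ steps, each of which multiplies a ball by $\nu_n$. A constant factor in $\nu_n$ is therefore raised to an unbounded power when $\beta_n\to0$. Such factors are discarded in the path count of \cite{HK}, and this explains Example \ref{ex:low}.

Our proof uses the lower bound on $\beta_n$ only through \eqref{eq:polylog}, so it applies whenever $\log M/\log\log n\to\infty$. We do not treat smaller cutoffs, nor the question of which of its two possible values the distance takes when $X_n$ is close to an integer. We also do not revisit the further results of \cite{HK} on the number and shape of shortest paths.

\subsubsection*{Notation}
We abbreviate `with probability tending to one' to whp, and write $x\wedge y=\min\{x,y\}$. The ball of radius $k$ around $v$ is $B_k(v)$. We measure balls by
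\[
W_0(v):=0,\qquad W_k(v):=1+\sum_{w\in B_{k-1}(v)}(d_w-1)\quad(k\ge1),
\]
and put $W_k^{(q)}:=W_k(v_q)$. When $B_k(v)$ is a tree, $W_k(v)$ is its number of edges.

\subsection{Overview of the proof}
Breadth-first search gives a non-decreasing function $S$ with $W_{k+1}=S(W_k)$. Until it reaches about $n/M^\alpha$, this function is close to a random walk with steps $D_n^\star$. After $i$ steps, the walk is about $i^{1/\alpha}$ if $i\ll M^\alpha$, and about $\nu i$ if $i\gg M^\alpha$. Iterating shows that $W_k^{(q)}\approx\nu^{\,k-\psi(s_q)}$ between the sizes $M^\alpha$ and $n/M^\alpha$ (Section \ref{s:growth}). By a birthday argument, the distance is less than $j+k$ roughly when $W_j^{(r)}W_k^{(b)}$ exceeds $n=\nu^\Lambda$ (Section \ref{s:meet}). This happens when $j+k>X_n$, which is the theorem (Section \ref{s:proof}).

\section{Growth of one neighborhood}\label{s:growth}

Put $A:=\alpha/(1-\alpha)$, and let $\clip{x}$ be the point of the interval $[A,\Lambda-A]$ nearest to $x$. We show below that $\nu=M^{1-\alpha+o(1)}$. Thus $\nu^A=M^{\alpha+o(1)}$, and the interval corresponds to the range of sizes just described. Since $\limsup\beta_n\le1/(1+\alpha)$, its length satisfies
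\begin{equation}\label{eq:length}
\Lambda-2A\ge1-o(1).
\end{equation}
The goal of this section is the following proposition.

\begin{proposition}[Growth of balls]\label{prop:growth}
For $q\in\{r,b\}$, in probability,
\[
\max_{1\le k\le\log n}\Big|\clip{\log_\nu W_k^{(q)}}-\clip{k-\psi(s_q)}\Big|\longrightarrow0 .
\]
\end{proposition}

We first record what Assumption \ref{as:tail} says about forward degrees.

\begin{lemma}[Forward degrees]\label{lem:deg}
We have $\ell_n=O(n)$ and $\nu=M^{1-\alpha+o(1)}$. For each $\ve\in(0,1)$ there are $C<\infty$ and $\eta\in(0,1)$ such that, for large $n$ and $2\le x\le M^{1-\ve}$,
\begin{equation}\label{eq:star}
\Pv(D_n^\star\ge x)\ge x^{-\alpha}\e^{-C(\log x)^\eta},\qquad
\Ev[D_n^\star\wedge x]\le x^{1-\alpha}\e^{C(\log x)^\eta}.
\end{equation}
The same bounds hold for $D^\star$ and all $x\ge2$.
\end{lemma}

\begin{proof}
Apply Assumption \ref{as:tail} with $\ve'=\alpha\ve/4$, and let $2^m$ be the largest power of two not exceeding $M^{1-\ve'}$. For $0\le j<m$ and large $n$,
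\begin{gather*}
\Ev[D_n;\,2^j<D_n\le2^{j+1}]\le2^{1-\alpha j}\e^{Cj^\eta},\\
\Ev[D_n;\,D_n>2^m]\le M^{1+\ve'}\Pv(D_n>2^m)\le M^{-\alpha+3\ve'}\le x^{-\alpha}.
\end{gather*}
Summing gives $\Ev[D_n]=O(1)$, and also
\[
\Ev[D_n^\star\wedge x]\le\Ev[D_n(D_n\wedge x)]\le x^{1-\alpha}+\sum_{j\ge0}(2^{j+1}\wedge x)\,2^{1-\alpha j}\e^{Cj^\eta}.
\]
The factors $(2^{j+1}\wedge x)2^{-\alpha j}$ decay geometrically on both sides of $j=\log_2x$, and $j^\eta\le(\log_2x)^\eta+|j-\log_2x|^\eta$. This gives the second bound in \eqref{eq:star}, with a larger $C$. The first follows from $\Pv(D_n^\star\ge x)\ge x\,\Pv(D_n>x+1)/\Ev[D_n]$. Both bounds pass to the limit $D^\star$. Finally,
\[
x\,\Pv(D_n^\star\ge x)\le\nu\le\max\{1,\Delta/x\}\,\Ev[D_n^\star\wedge x].
\]
Taking $x=M^{1-\ve}$ with $\ve$ arbitrarily small gives the estimate for $\nu$.
\end{proof}

We shall often use the consequence $\Delta/\nu\le M^{\alpha+o(1)}$. For the rest of the section, fix a small $\ve>0$ and a uniform vertex $v$, and write $W_k=W_k(v)$.

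\subsection{The exploration and its random walk}\label{s:explore}
We build the matching while keeping a list of half-edges. At the start, only $v$ is \emph{discovered}, and the list consists of its $d_v$ half-edges. In step $i$ we look at the $i$th entry $h_i$. If it is already paired, we do nothing. Otherwise we pair it with a uniform other unpaired half-edge. If this partner belongs to an undiscovered vertex $w$, then $w$ becomes discovered and its other $d_w-1$ half-edges are appended to the list. The exploration ends when the list is used up.

Let $S(i)$ be the length of the list after $i$ steps. By induction on $k$, the vertices discovered after $W_k$ steps are exactly those of $B_k(v)$. Hence, whether or not there are cycles,
\begin{equation}\label{eq:iterate}
W_{k+1}=S(W_k)\qquad(k\ge0).
\end{equation}

To choose the partners, take i.i.d.\ uniform samples $U_1,U_2,\dots$ from \emph{all} $\ell_n$ half-edges. If $h_i$ needs a partner, use $U_i$ when it is unpaired and different from $h_i$, and otherwise choose the partner afresh. This produces the correct law. Let $\xi_i+1$ be the degree of the vertex carrying $U_i$. The $\xi_i$ are i.i.d.\ copies of $D_n^\star$, and we put
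\[
R(i):=d_v+\xi_1+\dots+\xi_i .
\]

We only follow the exploration up to size $K:=nM^{-\alpha-\ve}$. Let $\sigma$ be the first $i$ with $S(i)\ge K$ or $S(i)=i$. Let $\widehat S$ agree with $S$ up to time $\sigma$ and have increments $\xi_i$ afterwards. Define $w_0:=0$ and $w_{k+1}:=\widehat S(w_k)$. The sequences $(w_k)$ and $(W_k)$ are non-decreasing, and they agree until both are at least $K$. That is,
\begin{equation}\label{eq:cap}
w_k\wedge K=W_k\wedge K\qquad\text{for all }k.
\end{equation}

\begin{lemma}[Coupling]\label{lem:couple}
Whp, $|\widehat S(i)-R(i)|\le2\Delta\lfloor iM^{-\alpha-\ve/2}\rfloor$ for all $i\ge0$.
\end{lemma}

\begin{proof}
Call a step $i\le\sigma$ a \emph{clash} if $U_i$ belongs to a vertex that was discovered earlier. Let $N(i)$ be the number of clashes up to time $i$. The increments of $\widehat S$ and $R$ at a step $i\le\sigma$ agree unless $i$ is a clash or $h_i$ is already paired. In the latter case, $h_i$ was chosen as a partner while it was on the list, which can only happen at a clash. Each clash thus spoils at most two increments, and all increments lie in $[0,\Delta]$. Therefore $|\widehat S(i)-R(i)|\le2\Delta N(i)$.

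Before a step $i\le\sigma$, the discovered vertices carry at most $2S(i-1)<2K$ half-edges, because $d_w\le2(d_w-1)$. Since $\ell_n\ge2n$, the step is a clash with probability at most $K/n=M^{-\alpha-\ve}$. By Markov's inequality,
\[
\Pv\big(N(2^{t+1})>2^tM^{-\alpha-\ve/2}\big)\le2M^{-\ve/2}.
\]
As $\sigma\le n$, a union bound over $0\le t\le\log_2n$ and \eqref{eq:polylog} show that whp $N(i)\le iM^{-\alpha-\ve/2}$ for all $i$.
\end{proof}

\subsection{Two estimates on the walk}
Let $R_\infty$ be the random walk that starts from $D$ and has i.i.d.\ steps distributed as $D^\star$.

\begin{lemma}[The two phases]\label{lem:walk}
\leavevmode
\begin{enumerate}
\item[(a)] There is a $\theta\in(0,1)$ with the following property. For each $\delta>0$ there is an $i_0$ such that, for large $n$, with probability at least $1-\delta$,
\[
|\alpha\log R(i)-\log i|\le(\log i)^\theta\qquad\text{for all }i_0\le i\le M^{\alpha-\ve}.
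\]
The same holds for $R_\infty$ and all $i\ge i_0$.
\item[(b)] Whp, $|R(i)-i\nu|\le M^{-\ve/4}\,i\nu$ for all $i\ge M^{\alpha+\ve}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $\eta<\theta'<\theta<1$, and define $x_\pm$ by $x_\pm^\alpha=i\exp(\pm(\log i)^{\theta'})$. For large $i\le2M^{\alpha-\ve}$ and large $n$, both numbers lie in the range of \eqref{eq:star}. Looking at the largest step for the first bound, and using Markov's inequality for the second,
\begin{gather*}
\Pv(R(i)<x_-)\le\big(1-\Pv(\xi_1\ge x_-)\big)^i\le\frac1{i\,\Pv(\xi_1\ge x_-)},\\
\Pv(R(i)-d_v\ge x_+)\le\Pv\Big(\sum_{j\le i}(\xi_j\wedge x_+)\ge x_+\Big)\le\frac{i\,\Ev[\xi_1\wedge x_+]}{x_+}.
\end{gather*}
By \eqref{eq:star}, both are at most $\exp(-\frac12(\log i)^{\theta'})$ for large $i$. This is summable over the powers of two. Since $d_v$ is tight and $R$ is increasing, the claim follows for all $i$ in the stated range. The proof for $R_\infty$ is the same.

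(b) We have $\mathrm{Var}(\xi_1)\le\Delta\nu$. For $m=2^tM^{\alpha+\ve}$, Kolmogorov's maximal inequality gives
\[
\Pv\Big(\max_{i\le2m}|R(i)-d_v-i\nu|\ge M^{-\ve/3}m\nu\Big)\le\frac{2M^{2\ve/3}\Delta}{m\nu}\le2^{-t}M^{-\ve/3+o(1)}.
\]
Sum over $t\ge0$, and note that $d_v\le\Delta\le M^{-\ve+o(1)}i\nu$ when $i\ge M^{\alpha+\ve}$.
\end{proof}

The error in Lemma \ref{lem:couple} vanishes for $i\le M^\alpha$, and is always at most $M^{-\ve/2+o(1)}i\nu$. Hence, with probability at least $1-\delta-o(1)$,
\begin{align}
|\alpha\log\widehat S(i)-\log i|&\le(\log i)^\theta&&\text{for }i_0\le i\le M^{\alpha-\ve},\label{eq:S1}\\
|\log\widehat S(i)-\log i-\log\nu|&\le M^{-\ve/5}&&\text{for }i\ge M^{\alpha+\ve}.\label{eq:S2}
\end{align}
These bounds hold simultaneously for all $i$, so they can be applied at the random times $w_k$.

\subsection{Iteration}\label{s:iterate}
What remains is deterministic.

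\begin{lemma}[Telescoping]\label{lem:tele}
Given $\theta\in(0,1)$ and $\ve>0$, there is a $u>0$ with the following property. If $u_{k_0}\ge u$ and $|\alpha u_{k+1}-u_k|\le u_k^\theta$ for $k_0\le k<k_1\le\infty$, then
\[
\sum_{k_0\le k<k_1}\big|\log(\alpha^{k+1}u_{k+1})-\log(\alpha^ku_k)\big|\le\ve .
\]
\end{lemma}

\begin{proof}
For large $u$, induction gives $u_{k+1}\ge u_k/\sqrt\alpha$, and the $k$th term is at most $2u_k^{\theta-1}$. The sum is therefore $O(u^{\theta-1})$.
\end{proof}

As a first application, consider the branching process of Definition \ref{def:Y}, and put $V_k:=Z_1+\dots+Z_k$. Listing individuals in breadth-first order gives $V_{k+1}=R_\infty(V_k)$. As $D^\star\ge1$, we have $V_k\ge k$ and $Z_k\le V_k\le kZ_k$. Lemmas \ref{lem:walk}(a) and \ref{lem:tele} show that almost surely $\alpha^k\log V_k$ converges to a limit in $(0,\infty)$. So does $\alpha^k\log Z_k$, with the same limit $Y$.

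\begin{proof}[Proof of Proposition \ref{prop:growth}]
Take $v=v_q$ and drop the index $q$. We realize the branching process and the samples $U_i$ on one space, conditionally independent given the graph and the roots. Put $\lambda:=\log M$ and $u_k:=\log w_k$. The constants in $O(\ve)$ below depend only on $\tau$, and $n$ is large.

Fix $\delta>0$. Choose $i_0$ as in Lemma \ref{lem:walk}, and so large that Lemma \ref{lem:tele} applies with $u=\log i_0$. Then choose $k_0\ge i_0$ such that $|\log(\alpha^{k_0}\log V_{k_0})-\log Y|\le\ve$ with probability at least $1-\delta$. By Definition \ref{def:Y} and \eqref{eq:cap}, whp $w_{k_0}=V_{k_0}\in[i_0,M^{\alpha-\ve}]$ and $|\log(Y^{(n)}/Y)|\le\ve$. We work on the event that all this holds together with \eqref{eq:S1} and \eqref{eq:S2}. It has probability at least $1-2\delta-o(1)$.

\emph{Double-exponential phase.} Let $k_1$ be the first $k$ with $w_k>M^{\alpha-\ve}$. By \eqref{eq:S1} and Lemma \ref{lem:tele}, $k_1$ is finite and $\alpha^{k_1}u_{k_1}=Y^{(n)}\e^{O(\ve)}$. By \eqref{eq:defs}, $Y^{(n)}=\alpha^s\lambda$. Thus
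\[
u_{k_1}=\alpha^{s'}\lambda\qquad\text{with}\qquad s'=s-k_1+O(\ve).
\]
Moreover $M^{\alpha-\ve}<w_{k_1}\le\widehat S(\lfloor M^{\alpha-\ve}\rfloor)\le M$, so $0\le s'\le1+O(\ve)$. On $[0,1]$ we have $\psi(x)=-\alpha^x/(1-\alpha)$. Since $\psi$ is Lipschitz and $\log\nu=(1-\alpha+o(1))\lambda$, we obtain
\begin{equation}\label{eq:k1}
\log_\nu w_{k_1}=-\psi(s')+O(\ve)=k_1-\psi(s)+O(\ve).
\end{equation}

\emph{Exponential phase.} Suppose first that $w_{k_1}<M^{\alpha+\ve}$. By monotonicity, $w_{k_1+1}$ lies between
\[
\widehat S(\lfloor M^{\alpha-\ve}\rfloor)=M^{1-\ve/\alpha+o(1)}\qquad\text{and}\qquad\widehat S(\lceil M^{\alpha+\ve}\rceil)=M^{1+\ve+o(1)}.
\]
Hence $u_{k_1+1}=u_{k_1}+\log\nu+O(\ve)\lambda$, and $w_{k_1+1}\ge M^{\alpha+\ve}$ because $\ve$ is small. Apart from this one possible step, every step from $k_1$ on is covered by \eqref{eq:S2}. The errors in $\log n$ such steps add up to $o(1)$, by \eqref{eq:polylog}. So \eqref{eq:k1} extends to
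\[
\log_\nu w_k=k-\psi(s)+O(\ve)\qquad\text{for }k_1\le k\le\log n .
\]

\emph{Conclusion.} For $k<k_1$ we have $\log_\nu w_k\le A$. Also, by \eqref{eq:k1} and $w_{k_1}\le M$,
\[
k-\psi(s)\le\log_\nu M-1+O(\ve)=A+O(\ve).
\]
Therefore $\clip{\log_\nu w_k}=\clip{k-\psi(s)}+O(\ve)$ for all $1\le k\le\log n$. Since $\log_\nu K=\Lambda-A+O(\ve)$, \eqref{eq:cap} allows us to replace $w_k$ by $W_k$ here. As $\ve$ and $\delta$ are arbitrary, the proposition follows.
\end{proof}

\section{When two neighborhoods meet}\label{s:meet}

Proposition \ref{prop:growth} concerns one root at a time. The interaction of the two roots enters only through the next statement.

\begin{proposition}[Birthday argument]\label{prop:meet}
Let $\omega:=(\log n)^3$. Whp the following hold for all $1\le j,k\le\log n$:
\begin{enumerate}
\item[(a)] if $W_j^{(r)}W_k^{(b)}\le n/\omega$, then $\dist\ge j+k$;
\item[(b)] if $\big(W_j^{(r)}-2W_{j-1}^{(r)}\big)W_k^{(b)}\ge n\omega$, then $\dist<j+k$.
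\end{enumerate}
\end{proposition}

\begin{proof}
By a union bound, it suffices to show for given $j,k$ that each implication fails with probability $O(1/\omega)$, uniformly in $j,k$.

Run the exploration from $v_r$ for $W_{j-1}^{(r)}$ steps, and condition on the outcome. This reveals $B:=B_{j-1}(v_r)$ and $a:=W_j^{(r)}\ge|B|$. It forms at most $W_{j-1}^{(r)}\le a$ edges, all inside $B$. The number $H$ of unpaired half-edges in $B$ thus satisfies
\[
a-2W_{j-1}^{(r)}\le H\le a .
\]
If $v_b\notin B$, continue with the exploration from $v_b$ until it first chooses one of these $H$ half-edges as a partner. Call this a \emph{hit}. Then $\dist<j+k$ if and only if $v_b\in B$ or there is a hit within the first $W_k^{(b)}$ blue steps.

If (a) fails, then $a\le n/\omega$, and either $v_b\in B$ or there is a hit within $m:=n/(a\omega)$ steps. The probability of this is at most
\[
\frac an+\frac{ma}{\ell_n-2a-2m}=O(1/\omega).
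\]

If (b) fails, then $H>0$ and the blue exploration runs for at least $m':=n\omega/H$ steps without a hit. At least half of these steps make a pairing, since each idle step is caused by a different earlier blue pairing. Each pairing is a hit with conditional probability at least $H/\ell_n$. So the probability of failure is at most
\[
(1-H/\ell_n)^{m'/2}\le\exp\big(-n\omega/(2\ell_n)\big)=O(1/\omega).\qedhere
\]
\end{proof}

\section{The distance between the roots}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $0<\delta<1/2$. We work on an event of probability $1-o(1)$ on which Proposition \ref{prop:meet} applies and the error in Proposition \ref{prop:growth} is $o(1)$. Write $x=k-\psi(s_q)$. For fixed $c>0$ and $1\le k\le\log n$, Proposition \ref{prop:growth} and \eqref{eq:length} give
\begin{align}
\log_\nu W_k^{(q)}&\le\max\{x,A\}+o(1)&&\text{if }x\le\Lambda-A-c,\label{eq:U}\\
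\log_\nu W_k^{(q)}&\ge\min\{x,\Lambda-A\}-o(1)&&\text{if }x\ge A+c.\label{eq:L}
\end{align}
Given an integer $m=X_n+O(1)$, split it as $m=j+k$ in such a way that
\[
x_r:=j-\psi(s_r)\qquad\text{and}\qquad x_b:=k-\psi(s_b)
\]
differ by at most $1$. Then $x_r+x_b=\Lambda+m-X_n$. Both $j$ and $k$ equal $\Lambda/2+\log\log M/|\log\alpha|$ up to tight errors, so whp they lie in $[2,\log n]$.

\emph{Lower bound.} Take $m=\lfloor X_n-\delta\rfloor$, so that $x_r+x_b\le\Lambda-\delta$. By \eqref{eq:length},
\[
\max\{x_r,x_b\}\le\tfrac12(\Lambda+1-\delta)\le\Lambda-A-\delta/2+o(1).
\]
Hence \eqref{eq:U} applies to both roots, and
\[
\log_\nu\big(W_j^{(r)}W_k^{(b)}\big)\le\max\big\{x_r+x_b,\ A+\max\{x_r,x_b\},\ 2A\big\}+o(1)\le\Lambda-\delta/2+o(1).
\]
By \eqref{eq:polylog}, the product is at most $n/\omega$. Proposition \ref{prop:meet}(a) gives $\dist\ge m$.

\emph{Upper bound.} Take $m=\lfloor X_n+\delta\rfloor+1$, so that $\Lambda+\delta<x_r+x_b\le\Lambda+\delta+1$. Now $\min\{x_r,x_b\}\ge A+\delta/2-o(1)$, and \eqref{eq:L} gives in the same way
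\[
\log_\nu\big(W_j^{(r)}W_k^{(b)}\big)\ge\min\big\{x_r+x_b,\ \Lambda-A+\min\{x_r,x_b\},\ 2\Lambda-2A\big\}-o(1)\ge\Lambda+\delta/2-o(1).
\]
Moreover, $x_r-1\le(\Lambda+\delta)/2\le\Lambda-A-\delta/2+o(1)$. So \eqref{eq:U} applies to $W_{j-1}^{(r)}$, and
\[
\log_\nu W_j^{(r)}-\log_\nu W_{j-1}^{(r)}\ge\min\{x_r,\Lambda-A\}-\max\{x_r-1,A\}-o(1)\ge\delta/2-o(1).
\]
In particular $2W_{j-1}^{(r)}\le W_j^{(r)}/2$. Proposition \ref{prop:meet}(b) gives $\dist\le m-1$. This proves the two bounds in (a). Tightness follows because $\psi(s)-s$ is bounded and $\log Y_q^{(n)}$ is tight.

\emph{The exact formula.} Suppose that $Y$ has no atoms. By (a), it suffices to show that
\begin{equation}\label{eq:noties}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\Pv\big(X_n\text{ is within $\delta$ of an integer}\big)=0 .
\end{equation}
Since $\psi$ is Lipschitz, we may replace $Y_q^{(n)}$ by $Y_q$ here. Condition on $Y_b$. As $\psi$ commutes with integer shifts and has a Lipschitz inverse, the event then confines $\log Y_r/|\log\alpha|$ modulo $1$ to an arc of length $O(\delta)$. The law of this variable on the circle is atomless and does not depend on $n$. It therefore gives uniformly small mass to short arcs, which proves \eqref{eq:noties}.
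\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:HK}]
The sequence in (a) differs from \eqref{eq:tight} by $e_n$. In (b), \eqref{eq:noties} shows that whp $\lfloor X_n-e_n\rfloor=\lfloor X_n\rfloor$. Finally, $e_n=o(1/\beta_n)$ by Lemma \ref{lem:deg}.
\end{proof}

\section{Comparison with the original statement}\label{s:compare}

We verify the two examples. Let $D\ge2$ be an integer variable that satisfies \eqref{eq:tail} for all $x\ge1$, and let $\beta_n\le1/4$. By \emph{truncating $D$ at $M$} we mean the following degree sequence. For each integer $x\le M$, exactly $\lceil n\Pv(D\ge x)\rceil$ vertices have degree at least $x$, and no degree exceeds $M$. If parity requires it, one smallest degree is then raised by one.

The point probabilities of $D_n$ are within $O(1/n)$ of those of $D\wedge\lfloor M\rfloor$. So Assumptions \ref{as:tail}--\ref{as:lim} hold. The total variation errors are $O(M^2/n+\Ev[D;D>M])\le M^{-\alpha/2}$, so the rate required in \cite{HK} holds too.

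\begin{proof}[Verification of Example \ref{ex:low}]
Here $\tau=5/2$ and $\beta_n=(1+o(1))(\log n)^{-2/3}$, so any $\gamma\in(2/3,1)$ is allowed. We have
\[
\Ev[D_n(D_n-1)]=\sum_{x=2}^M2(x-1)(2/x)^{3/2}+o(1)=(2^{7/2}+o(1))M^{1/2},
\]
while $\Ev[D]\le2+\int_2^\infty(2/x)^{3/2}\,\mathrm dx=6$. Thus $\nu_n=(c+o(1))M^{1/2}$ with $c>1$, and
\[
e_n=\frac{\log n}{\frac12\log M+\log c+o(1)}-\frac{\log n}{\frac12\log M}=-(4\log c+o(1))(\log n)^{1/3}.
\]
Now apply Corollary \ref{cor:HK}(a).
\end{proof}

\begin{proof}[Verification of Example \ref{ex:atom}]
\emph{A law with an atom.} We write $\lesssim$ and $\asymp$ for bounds up to constant factors. Put $z_1:=1$ and
\[
r_k:=\e^{k^2},\qquad a_k:=\lceil(r_kz_k)^{1/\alpha}\rceil,\qquad z_{k+1}:=r_ka_k,\qquad p_k:=r_k/z_k .
\]
Since $\alpha\log z_{k+1}-\log z_k\asymp k^2$, the sequence $\alpha^k\log z_k$ increases to some $y\in(0,\infty)$. For integers $x\ge1$, let
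\[
\Pv(D^\star=x)\propto x^{-1-\alpha}+\sum_kp_k\mathbf 1_{\{x=a_k\}},\qquad \Pv(D=x+1)\propto\frac{\Pv(D^\star=x)}{x+1}.
\]
We have $p_k\asymp r_k^2a_k^{-\alpha}$ and $\log r_k=O((\log\log a_k)^2)$, so $D$ satisfies \eqref{eq:tail}. Also $p_{k+1}=\e^{2k+1}/a_k=o(a_k^{-\alpha})$. It follows that
\[
\Pv(D^\star>a_k)\lesssim\frac1{r_kz_k},\qquad \Ev[D^\star;D^\star\le a_k]\asymp p_ka_k=\frac{z_{k+1}}{z_k}.
\]

Condition on $Z_k=\rho z_k$. The probability that some individual of generation $k$ has more than $a_k$ children is $O(\rho/r_k)$. The total size of the families with at most $a_k$ children has mean $\mu\asymp\rho z_{k+1}$ and variance at most $a_k\mu$. By Chebyshev's inequality, there is thus a constant $L\ge2$ such that $Z_{k+1}/z_{k+1}\in[\rho/L,\rho L]$, except with probability at most $L(\rho+1/\rho)/r_k$.

Choose $k_0\ge2$ with $\sum_{k\ge k_0}2L^{k+1}/r_k<1$. The event $Z_{k_0}=\lceil z_{k_0}\rceil$ has positive probability. Given this event, with positive probability $L^{-k}\le Z_k/z_k\le L^k$ for all $k\ge k_0$. Hence $\Pv(Y=y)>0$.

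\emph{An atom breaks the formula.} Let $y$ be any atom of $Y$. The right-hand side of \eqref{eq:HK} is $\lfloor G_n(\beta_n,Y_r^{(n)},Y_b^{(n)})\rfloor$, where
\[
G_n(\beta,y_r,y_b):=\frac1{(1-\alpha)\beta}+\sum_{q\in\{r,b\}}\psi\Big(\frac{\log(\beta\log n)-\log y_q}{|\log\alpha|}\Big).
\]
For $\beta\le1/3$, this is a continuous function of $\log\beta$ with slope at most $(2-1/\beta)/(1-\alpha)\le-1$. We can therefore choose $\beta_n\in[1/12,1/4]$ such that $G_n(\beta_n,y,y)$ is an integer. Truncate $D$ at $n^{\beta_n}$.

For any $\delta_n\downarrow0$, this degree sequence satisfies the hypotheses of \cite{HK} with either of the exponents $\beta_n^\pm:=\beta_n\e^{\pm\delta_n}$, and the same $t_n$ serves for both. Let $\delta_n$ decrease so slowly that $\log(Y_q^{(n)}/Y_q)/\delta_n\to0$ in probability. Then, with probability at least $\Pv(Y=y)^2-o(1)$,
\[
G_n(\beta_n^+,Y_r^{(n)},Y_b^{(n)})<G_n(\beta_n,y,y)<G_n(\beta_n^-,Y_r^{(n)},Y_b^{(n)}).
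\]
On this event, \eqref{eq:HK} assigns two different values to the same distance. So it fails for at least one of the two exponents.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AU20} O.~Angtuncio and G.~Uribe Bravo. On the profile of trees with a given degree sequence. arXiv:2008.12242, 2020.

\bibitem{BHK15} E.~Baroni, R.~van der Hofstad and J.~Komj\'athy. Fixed speed competition on the configuration model with infinite variance degrees: unequal speeds. \emph{Electron. J. Probab.} 20, 2015.

\bibitem{BHK19} E.~Baroni, R.~van der Hofstad and J.~Komj\'athy. Tight fluctuations of weight-distances in random graphs with infinite-variance degrees. \emph{J. Stat. Phys.} 174:906--934, 2019.

\bibitem{BHH17} S.~Bhamidi, R.~van der Hofstad and G.~Hooghiemstra. Universality for first passage percolation on sparse random graphs. \emph{Ann. Probab.} 45:2568--2630, 2017.

\bibitem{BF82} B.~Bollob\'as and W.~Fernandez de la Vega. The diameter of random regular graphs. \emph{Combinatorica} 2:125--134, 1982.

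\bibitem{CPU13} M.~E.~Caballero, J.~L.~P\'erez Garmendia and G.~Uribe Bravo. A Lamperti-type representation of continuous-state branching processes with immigration. \emph{Ann. Probab.} 41:1585--1627, 2013.

\bibitem{D78} P.~L.~Davies. The simple branching process: a note on convergence when the mean is infinite. \emph{J. Appl. Probab.} 15:466--480, 1978.

\bibitem{DMS03} S.~N.~Dorogovtsev, J.~F.~F.~Mendes and A.~N.~Samukhin. Metric structure of random networks. \emph{Nuclear Phys. B} 653:307--338, 2003.

\bibitem{H24} R.~van der Hofstad. \emph{Random Graphs and Complex Networks, Volume 2}. Cambridge University Press, 2024.

\bibitem{HHM05} R.~van der Hofstad, G.~Hooghiemstra and P.~Van Mieghem. Distances in random graphs with finite variance degrees. \emph{Random Structures Algorithms} 27:76--123, 2005.

\bibitem{HHZ07} R.~van der Hofstad, G.~Hooghiemstra and D.~Znamenski. Distances in random graphs with finite mean and infinite variance degrees. \emph{Electron. J. Probab.} 12:703--766, 2007.

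\bibitem{HK} R.~van der Hofstad and J.~Komj\'athy. When is a scale-free graph ultra-small? arXiv:1611.03639, 2016; \emph{J. Stat. Phys.} 169:223--264, 2017. All statements and numbers quoted here refer to the arXiv text.

\bibitem{NSW01} M.~E.~J.~Newman, S.~H.~Strogatz and D.~J.~Watts. Random graphs with arbitrary degree distributions and their applications. \emph{Phys. Rev. E} 64:026118, 2001.

\bibitem{RN04} H.~Reittu and I.~Norros. On the power-law random graph model of massive data networks. \emph{Performance Evaluation} 55:3--23, 2004.

\end{thebibliography}

\end{document}
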